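# Quantum Zeno effect and the limits of parameter estimation with measurements and feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much information about a Hamiltonian parameter can be extracted from an open quantum system by arbitrary adaptive measurements and feedback, when no additional quantum memory is available. For the Rabi frequency of a dephased two-level system we find the exact optimum at every probing time. For every non-unitary qubit channel we show that the Fisher information grows at most linearly. For any finite-dimensional Markovian system we give an explicit expression that fixes the optimum up to a logarithmic factor, and we prove that Heisenberg scaling requires an exact error correcting code. The growth exponent is rational but need not be 1 or 2: a five-level example has exponent 3/2.

## I. Introduction

A single quantum system can serve as a probe of the fields that drive it [1]. The measurements that read out the probe also disturb it, and when they are frequent they arrest its motion through the quantum Zeno effect (QZE) [2].

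Kiilerich and Mølmer [3] calculated the resulting loss of Fisher information for projective measurements in a fixed basis at a fixed interval $\tau$. For the Rabi frequency of a two-level system, they found that the information vanishes as $\tau\to0$ and that dephasing selects a finite optimal interval. They also suggested that continuous dispersive probing behaves similarly. Their analysis and its extensions [4] concern particular protocols, and leave open what weak measurements, adaptivity and feedback can achieve.

With unlimited noiseless quantum memory the answer is known. The information grows as $T^2$ with the probing time if the signal lies outside the span generated by the noise operators, and as $T$ otherwise [5–7]. The dephased system of Ref. [3] belongs to the first class, so these bounds allow quadratic growth even for a lone atom.

Less is known without such a memory. For $n$ uses of a qubit channel of dephasing type, Zhou [8] proved an $O(n)$ bound for unital controls and an $O(n^{3/2})$ bound for general channels as controls. She left open whether growth beyond $n$ is possible, and whether measurement and feed-forward can restore $n^2$. In higher dimensions there are sufficient conditions for Heisenberg scaling [9,10] and numerical optimizations [11]. Santos and Nimmrichter [12] recently bounded classical feedback strategies by the largest information gain per channel use, with applications to thermometry and to noise that commutes with the signal. A constant gain per use can fix at most an asymptotic slope.

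In this study we regard decoherence as a measurement and give its outcomes to the observer. The QZE of this fictitious measurement then limits every real strategy. Our main example is the model of Ref. [3], with Lindblad operator $\sqrt\gamma\,\sigma_z$. We show that the supremum of the Fisher information over all strategies is

$$F^*(T)=\frac{T}{\gamma}-\frac{1-e^{-2\gamma T}}{2\gamma^2}.\tag{1}$$

The same argument answers both questions of Ref. [8] in the negative. Its extension to higher dimensions gives the growth exponent and the exact Heisenberg coefficient for any finite probe with any finite quantum memory.

Sec. II defines the strategies and their Fisher information. Sec. III shows how measurements inhibit the accumulation of information. Two-level systems are treated in Sec. IV and general systems in Sec. V. Sec. VI gives examples, Sec. VII constructs an estimator that reaches the long-time limit of Eq. (1), and Sec. VIII concludes.

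## II. Adaptive measurements and Fisher information

We consider a system of finite dimension $d\ge2$ with master equation

$$\partial_t\rho=-i[H_0+\theta G,\rho]+\sum_{k=1}^{\ell}\Big(c_k\rho c_k^\dagger-\tfrac12\{c_k^\dagger c_k,\rho\}\Big).\tag{2}$$

The *width* of a Hermitian operator is the difference between its extreme eigenvalues. We write $g_0>0$ for the width of $G$.

A *strategy* prepares a state and applies instantaneous quantum instruments at finitely many times in $[0,T]$. Each instrument has finitely many outcomes and may depend on all earlier outcomes, but not on $\theta$. This covers weak and projective measurements, pulses, resets and feedback. Classical memory is unlimited. Any ancilla that stores quantum information between instruments is counted in $d$.

The record $D$ has Fisher information

$$F=\sum_{D:\,P(D)>0}\frac{[\partial_\theta P(D)]^2}{P(D)}=\sup_S\sum_D\big[2S(D)\,\partial_\theta P(D)-S(D)^2P(D)\big],\tag{3}$$

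evaluated at the true value $\theta_0$. Its supremum over strategies is denoted $F^*(T)$.

The second form shows that a more detailed record cannot have smaller $F$, and that $F$ is lower semicontinuous in $(P,\partial_\theta P)$. Hence limits of strategies, such as control Hamiltonians, cannot exceed $F^*$. For the same reason, upper bounds may be derived in discrete time, with $dt\to0$ taken at the end. Each step consists of the signal $e^{-i\theta G\,dt}$, then the noise channel with Kraus operators

$$K_0=\Big(1-dt\sum_kc_k^\dagger c_k\Big)^{1/2},\qquad K_k=\sqrt{dt}\,c_k,\tag{4}$$

and then $e^{-iH_0dt}$ and any instruments.

### A. Fisher information of pure state trajectories

We decompose the initial state into pure states and add its label to the record, together with the Kraus index of every channel and instrument. The strategy ignores the extra entries, so the statistics of the original record are unchanged. We are free to choose the Kraus representation of each noise step as a function of the preceding record. Such freedom underlies the channel extension bounds [13,14].

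Each refined record defines an unnormalized vector $\psi_D(\theta)$ with $P(D)=\|\psi_D\|^2$. With a dot denoting $\partial_\theta$ at $\theta_0$, let

$$\mathcal F=4\sum_D\min_{x\in\mathbb R}\|\dot\psi_D+ix\psi_D\|^2.\tag{5}$$

If $P(D)>0$, a choice of $\theta$-dependent phase gives

$$\psi_D=\sqrt{P(D)}\,\psi,\qquad\dot\psi_D=\sqrt{P(D)}\,\big(\zeta\psi+\tfrac12v\phi\big),\tag{6}$$

with $\psi,\phi$ orthonormal, $\zeta$ real and $v\ge0$. We call $v$ the *speed* of the conditional state; $v^2$ is its quantum Fisher information. The vectors $\psi,\phi$ span a plane $\Pi$, which we identify with its projector. If $v=0$, any $\phi$ may be chosen.

Such a record contributes $\dot P(D)^2/P(D)+P(D)v^2$ to Eq. (5), as in the effective Fisher information of Ref. [15]. Therefore

$$\mathcal F\ge F+\mathbb E[v^2].\tag{7}$$

Records with $P(D)=0$ keep zero probability, and their total contribution to $\mathcal F$ is conserved by later operations. Initially $\mathcal F=v=0$.

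## III. Zeno inhibited information

Let $s_1(X)\ge s_2(X)$ be the singular values of an operator $X$ restricted to $\Pi$. For Kraus operators $K_a$, completeness gives

$$C\equiv\sum_as_1(K_a)s_2(K_a)=1-\tfrac12\sum_a[s_1(K_a)-s_2(K_a)]^2\le1.\tag{8}$$

Write $|x\wedge y|=(\|x\|^2\|y\|^2-|\langle x|y\rangle|^2)^{1/2}$. Then $P(D)v=2|\psi_D\wedge\dot\psi_D|$ and $|K_a\psi\wedge K_a\phi|=s_1s_2$.

Suppose first that the $K_a$ do not depend on $\theta$. They cannot increase $\mathcal F$, since the same $x$ may be used in Eq. (5) for all outcomes. Outcome $a$ has probability $p_a=\|K_a\psi\|^2$ and leaves the speed $v_a=vs_1s_2/p_a$. Hence

$$\sum_ap_av_a=Cv,\qquad\sum_ap_av_a^2\le v^2\sum_a\|K_a\phi\|^2=v^2.$$

Hölder's inequality then gives

$$\sum_ap_av_a^{2-\epsilon}\le C^\epsilon v^{2-\epsilon},\qquad0<\epsilon\le1.\tag{9}$$

This is the form of the QZE that we shall use. A measurement reduces the mean speed by the factor $C$, and no parameter-independent operation can restore it.

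Now let the $K_a$ be differentiable functions of $\theta$. Put $b=2\|\sum_a\dot K_a^\dagger\dot K_a\|^{1/2}$, and let $g$ be the width of the Hermitian operator $H=i\sum_aK_a^\dagger\dot K_a$. By Eq. (6),

$$4\sum_a\|K_a\dot\psi_D+\dot K_a\psi_D\|^2\le4\|\dot\psi_D\|^2+P(D)\big(4v|\langle\phi|H|\psi\rangle|+b^2\big),$$

where $2|\langle\phi|H|\psi\rangle|\le g$. The triangle and Cauchy–Schwarz inequalities give

$$\sum_ap_av_a\le Cv+2\sum_a\|K_a\psi\|\,\|\dot K_a\psi\|\le Cv+b.$$

If $C$ is the same for all records, the values after the channel therefore obey

$$\mathcal F'\le\mathcal F+2g\,\mathbb E[v]+b^2,\qquad\mathbb E[v']\le C\,\mathbb E[v]+b.\tag{10}$$

New information is acquired in proportion to the mean speed, which is the quantity that measurements suppress.

## IV. QZE and optimal Fisher information for a two-level system

For $d=2$ there is only one plane, and $C=\sum_a|\det K_a|$. We choose the Kraus representation at $\theta_0$ that minimizes $C$. A $\theta$-independent change of representation leaves $b$ and $g$ unaffected. The minimum is, by definition, the concurrence [16] of the Choi state of the channel, which is known to govern the decay of entanglement [17,18].

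Consider $n$ uses of a qubit channel with differentiable Kraus operators, separated by arbitrary adaptive instruments. The instruments increase neither $\mathcal F$ nor $\mathbb E[v]$. Iterating Eq. (10) gives

$$F\le nb^2+2gb\sum_{k=1}^{n-1}(n-k)C^{k-1}\le nb\Big(b+\frac{2g}{1-C}\Big).\tag{11}$$

If $C=1$, Eq. (8) gives $K_a^\dagger K_a\propto1$ in every representation. By polarization, $K_a^\dagger K_{a'}\propto1$ for all $a,a'$, so all $K_a$ are multiples of one unitary. Thus **the Fisher information is $O(n)$ for every qubit channel that is not unitary at $\theta_0$, even with measurement and feed-forward.** The final measurement is arbitrary, so Eq. (11) also bounds the quantum Fisher information. This settles the two questions of Ref. [8].

We now turn to the Rabi problem, with Hamiltonian $(\delta\sigma_z+\Omega\sigma_x)/2$ and $\theta=\Omega$. Dephasing that multiplies the coherence by $\eta\in[0,1]$ has the Kraus operators

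$$K_\pm=\tfrac12\big(\sqrt{1+\eta}\pm\sqrt{1-\eta}\,\sigma_z\big),$$

for which $C=\eta$. More generally, any population measurement with nonnegative diagonal Kraus operators multiplies the average coherence by $\sum_a\det K_a=C$. Dispersive probing, modelled by one such measurement per step, therefore enters exactly as dephasing does. Let $\kappa$ be the total coherence decay rate, so that $\kappa=2\gamma$ without probing.

Each signal step has $b=g=dt$ and $C=1$, and each noise step has $b=g=0$ and $C=e^{-\kappa dt}$. Eq. (10) gives $F\le dt^2\sum_{j,k}e^{-\kappa|j-k|dt}$. As $dt\to0$,

$$F\le f(T)\equiv\int_0^T\!\!\int_0^Te^{-\kappa|t-s|}\,ds\,dt=\frac{2T}{\kappa}-\frac{2(1-e^{-\kappa T})}{\kappa^2}.\tag{12}$$

This holds for all $\Omega$ and $\delta$, and it includes the information in the probe signal. A projective measurement has $C=0$ and resets the speed. If such measurements are made at intervals $\tau=T/N$, then, whatever is done between them,

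$$F\le Nf(\tau).\tag{13}$$

Both bounds are tight. Cancel the detuning and add a known drive $-\Omega_c\sigma_x/2$, leaving the residual frequency $x=\Omega-\Omega_c$. Starting from a $\sigma_z$ eigenstate, the Bloch equations give

$$\partial_tz(t)=-x^2\int_0^te^{-\kappa(t-s)}z(s)\,ds.$$

The probability of finding the opposite eigenstate after a time $\tau$ is analytic in $x$, and

$$p(x)=\tfrac14x^2f(\tau)+O(x^4),\qquad\lim_{x\to0}\frac{(\partial_xp)^2}{p(1-p)}=f(\tau).\tag{14}$$

Population measurements at small nonzero $x$ thus come arbitrarily close to Eq. (13). Taking $\tau=T$ gives $F^*(T)=f(T)$, which is Eq. (1) for $\kappa=2\gamma$.

## V. QZE and optimal Fisher information for a multilevel system

For $d>2$ the observer can steer the conditional state into planes where the noise is less harmful. Each plane has a signal strength $g(\Pi)$, the width of $\Pi G\Pi$ on $\Pi$. It also has a Zeno rate

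$$\kappa(\Pi)=\sup_{u,z}\ \tfrac12\sum_{a=1}^{\ell}[s_1(\tilde c_a)-s_2(\tilde c_a)]^2,\qquad\tilde c_a=\sum_ku_{ak}c_k+z_a,\tag{15}$$

where $u$ is unitary and $z\in\mathbb C^\ell$. For a qubit, rates of this form describe the decay of concurrence along quantum trajectories [18]. The rate is bounded, since $s_1(X+z)-s_2(X+z)\le2\|X\|$. It is lower semicontinuous, being a supremum of continuous functions.

We shall compare $F^*$ with

$$M(T)=\sup_\Pi\frac{g(\Pi)^2T^2}{1+\kappa(\Pi)T},\tag{16}$$

which involves no optimization over time-dependent protocols.

### A. Upper bound

Let $r(\Pi)$ be any continuous function, possibly negative, with $r(\Pi)<\kappa(\Pi)$ everywhere. The set of planes is compact. Hence there is a finite set of pairs $(u,z)$ such that, for every $\Pi$, one of them makes the expression in Eq. (15) exceed $r(\Pi)$ by a fixed margin.

Each pair defines a Kraus representation of the channel (4). We mix $K_1,\dots,K_\ell$ by $u$ and then rotate the Kraus labels by $\exp[\sqrt{dt}\sum_a(z_a|a\rangle\langle0|-\mathrm{h.c.})]$. This gives $\tilde K_a=\sqrt{dt}\,\tilde c_a+O(dt^{3/2})$ for $a\ge1$. By Eq. (8), for all small $dt$, every plane has a representation with $1-C\ge r(\Pi)\,dt$. We use it whenever the conditional state has that plane.

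In the following, $v$, $g=g(\Pi)$ and $r=r(\Pi)$ are evaluated just after a signal step. That step adds $-i\,dt\,G\psi_D$ to the rotated derivative. Projecting on $\phi$ shows that $v\le v_-+g\,dt$, where $v_-$ is the previous speed. By convexity,

$$v^m-v_-^m\le m\,g\,v^{m-1}dt,\qquad1\le m\le2.$$

Write $I[X]=\sum_{\rm steps}\mathbb E[X]\,dt$. The signal leaves $P(D)$ and $\dot P(D)$ unchanged, and the other operations do not increase $\mathcal F$. The cases $m=2$ and $m=1$ therefore give, at all times,

$$F+\mathbb E[v^2]\le\mathcal F\le Y\equiv2I[gv]\le2g_0^2T^2.\tag{17}$$

For $m=2-\epsilon$, Eq. (9) and $C^\epsilon\le1-\epsilon(1-C)$ show that a noise step lowers $\mathbb E[v^m]$ by at least $\epsilon\,\mathbb E[rv^m]\,dt$. Instruments cannot raise this moment. It starts at zero and stays nonnegative, so

$$\epsilon\,I[rv^{2-\epsilon}]\le(2-\epsilon)\,I[gv^{1-\epsilon}].\tag{18}$$

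Eqs. (17) and (18) also hold with the sums stopped at any earlier time.

Put $\alpha=M/T$. Eq. (16) implies $g^2\le\alpha(\kappa+1/T)$, so we may take $r=g^2/\alpha-2/T$. With $v_0=\alpha/g_0$, we have

$$2gv^{1-\epsilon}\le\frac{\epsilon}{2\alpha}g^2v^{2-\epsilon}+\frac{2\alpha}{\epsilon}v_0^{-\epsilon}.$$

For $v\ge v_0$ this follows from the arithmetic-geometric mean inequality, and for $v\le v_0$ from $g\le g_0$. Inserting it in Eq. (18), and using $\mathbb E[v^m]\le Y^{m/2}$ for $0\le m\le2$, we find

$$I[g^2v^{2-\epsilon}]\le4\alpha\big(Mv_0^{-\epsilon}/\epsilon^2+Y^{1-\epsilon/2}\big).$$

The Cauchy–Schwarz inequality then gives

$$Y^2\le4I[g^2v^{2-\epsilon}]\,I[v^\epsilon]\le\frac{16M^2}{\epsilon^2}\Big(\frac{Y}{v_0^2}\Big)^{\epsilon/2}+16MY.$$

Let $R=g_0^2T^2/M\ge1$ and choose $\epsilon=1/(1+\ln R)$. Eq. (17) gives $Y/v_0^2\le2R^2$, so $(Y/v_0^2)^{\epsilon/2}\le e$. Therefore

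$$F^*\le16M+4\sqrt e\,M(1+\ln R).\tag{19}$$

### B. Lower bound

We fix a plane and use it as an approximate error correcting code. The recovery is of the transpose channel type [19,20] and is applied rapidly, as in Refs. [7,21]. What has to be shown is that the remaining noise is bounded by a universal multiple of $\kappa=\kappa(\Pi)$. We use the norm $\|X\|_2^2=\frac12\mathrm{Tr}X^\dagger X$.

Shifting the $c_k$ by multiples of the identity changes only the known Hamiltonian, which we cancel, together with $\theta_0G$. After such a shift and a unitary mixing, we may assume

$$\mathrm{Tr}(\Pi c_k)=0,\qquad\tfrac12\mathrm{Tr}(\Pi c_j^\dagger c_k)=\lambda_j\delta_{jk}.$$

Operators with $\lambda_k=0$ vanish on $\Pi$ and are dropped. Put $A_k=\Pi c_k\Pi$ and $B_k=(1-\Pi)c_k\Pi$.

Take $u=1$ and real $z_a\to\infty$ in Eq. (15). Then $s_1-s_2$ tends to the width of the Hermitian part $\mathrm{Re}\,A_a$, so $\kappa\ge2\sum_k\|\mathrm{Re}\,A_k\|_2^2$. Imaginary $z_a$ give the same bound for $\mathrm{Im}\,A_k$. Hence

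$$\sum_k\|A_k\|_2^2\le\kappa.\tag{20}$$

Next consider the positive block matrix

$$Z=(\Pi c_j^\dagger c_k\Pi)_{jk}=\Lambda\otimes1+\sum_{i=1}^3\Delta_i\otimes\sigma_i,\qquad\Lambda=\mathrm{diag}(\lambda_k).$$

Fix $i$, solve $\Lambda L+L\Lambda=2\Delta_i$, and use the eigenvectors $u_a$ of $L$ in Eq. (15), with $z=0$. Then $s_1^2+s_2^2=2\langle u_a|\Lambda|u_a\rangle$ and $s_1^2-s_2^2\ge2|\langle u_a|\Delta_i|u_a\rangle|$. It follows that

$$2\kappa\ge\sum_a\frac{\langle u_a|\Delta_i|u_a\rangle^2}{\langle u_a|\Lambda|u_a\rangle}=\mathrm{Tr}\,\Lambda L^2=\sum_{jk}\frac{2|(\Delta_i)_{jk}|^2}{\lambda_j+\lambda_k}\equiv Q_i.\tag{21}$$

The matrices $Z$ and $\Lambda\otimes1$ have equal traces. Their squared Bures distance equals $\sum_x(\sqrt{n_x}-\sqrt{l_x})^2$ for the outcome weights $n_x,l_x$ of a suitable measurement [22]. This is at most $\sum_x(n_x-l_x)^2/l_x$. The last sum is a classical Fisher information at $\Lambda\otimes1$ in the direction $Z-\Lambda\otimes1$, so it is bounded by the quantum one [23], which is $2\sum_iQ_i$. Thus

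$$\min_{U\ \rm unitary}\|\sqrt Z-U(\sqrt\Lambda\otimes1)\|_2^2\le6\kappa.$$

The Araki–Yamagami inequality $\||X|-|X'|\|_2\le\sqrt2\,\|X-X'\|_2$ [24] then gives $\|\sqrt Z-\sqrt\Lambda\otimes1\|_2^2\le12\kappa$.

Form the block rows $\mathbf A=(A_1,A_2,\dots)$ and $\mathbf B=(B_1,B_2,\dots)$, so that $Z=\mathbf A^\dagger\mathbf A+\mathbf B^\dagger\mathbf B$. The Powers–Størmer inequality states that $\mathrm{Tr}(\sqrt X-\sqrt{X'})^2\le\mathrm{Tr}|X-X'|$ for positive matrices [25]. With Eq. (20) it gives $\|\sqrt Z-|\mathbf B|\|_2^2\le\kappa$. Therefore

$$\big\||\mathbf B|-\sqrt\Lambda\otimes1\big\|_2^2\le(1+\sqrt{12})^2\kappa\le20\kappa.\tag{22}$$

Let $\mathbf B=W|\mathbf B|$ be the polar decomposition. The recovery has Kraus operators $\Pi$ and $(\langle j|\otimes1)W^\dagger$, completed by any operators that return the rest of the space to $\Pi$. Applied after every step, with $dt\to0$, it produces a qubit master equation with signal $\Pi G\Pi$ and jump operators $A_k$ and $|\mathbf B|_{jk}$.

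We subtract $\sqrt{\lambda_j}\delta_{jk}$ from the latter operators and cancel the Hamiltonian that this produces. By Eqs. (20) and (22), the squared $\|\cdot\|_2$ norms of the jump operators now sum to at most $21\kappa$. Their squared operator norms sum to at most $42\kappa$. The dissipator $\mathcal D$ therefore has induced trace norm at most $\mu=84\kappa$.

Prepare an equal superposition $\rho$ of the two eigenstates of $\Pi G\Pi$ in $\Pi$. Let $\mathcal G=-i[\Pi G\Pi,\cdot\,]$, which has induced trace norm at most $g=g(\Pi)$. After a time $t$,

$$\dot\rho(t)=\int_0^te^{\mathcal D(t-s)}\mathcal G\,e^{\mathcal Ds}\rho\,ds.$$

This differs from $t\mathcal G\rho$ by at most $g\mu t^2$ in trace norm. Measuring the Pauli operator along $\mathcal G\rho$ thus gives $F\ge g^2t^2(1-\mu t)^2$ for $\mu t\le1$. With $\max(1,\lceil2\mu T\rceil)$ rounds of equal length, we obtain

$$F\ge\frac{g^2T^2}{4(1+168\kappa T)}.$$

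Optimizing the plane and using Eq. (19), we find **for every master equation (2), every dimension and every $T$**,

$$\frac{M(T)}{672}\le F^*(T)\le M(T)\Big[23+7\ln\frac{g_0^2T^2}{M(T)}\Big].\tag{23}$$

### C. Long probing times

Eqs. (20) and (21) show that $\kappa(\Pi)=0$ implies the Knill–Laflamme conditions [26],

$$\Pi c_k\Pi\propto\Pi,\qquad\Pi c_j^\dagger c_k\Pi\propto\Pi.$$

The converse follows directly from Eq. (15). We call such planes *exact codes*.

If there is no exact code, $\kappa$ has a positive minimum $\kappa_{\min}$. Taking $\epsilon=1$ and a constant $r\uparrow\kappa_{\min}$ in Eqs. (17) and (18) gives $F^*\le2g_0^2T/\kappa_{\min}$.

In general, let $g_*$ be the largest $g(\Pi)$ among exact codes, or zero if there are none. Sec. V B with $\mu=0$ gives $F^*\ge g_*^2T^2$. For any $g'>g_*$, the rate $\kappa$ is bounded away from zero on the compact set where $g\ge g'$. We may therefore take $r=(g-g')/c$ for a large constant $c$. With $\epsilon=1$, and up to terms that vanish with $dt$,

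$$Y(t)\le y(t)\equiv2g'\int_0^t\sqrt{Y(s)}\,ds+2cg_0t.$$

Since $y\ge2cg_0t$, we have $\partial_t\sqrt y\le g'+\sqrt{cg_0/(2t)}$. Hence $F^*\le(g'T+\sqrt{2cg_0T})^2$, and

$$\lim_{T\to\infty}\frac{F^*(T)}{T^2}=g_*^2.\tag{24}$$

**Heisenberg scaling is possible if and only if the system contains an exact code on which the signal acts nontrivially.** Sufficiency is known [7,9]. Eq. (24) adds necessity and shows that no adaptive strategy improves the coefficient of the best fixed code.

The functions $g$, $\kappa$ and $M$ are defined by polynomial relations and suprema over finitely many real variables, so they are semialgebraic. A positive semialgebraic function of one variable is asymptotic to a constant times a rational power [27]. Hence $M\sim\mathrm{const}\times T^\nu$ with $\nu$ rational. Since $g$ and $\kappa$ are bounded and $g_0>0$, we have $1\le\nu\le2$.

For $1<\nu<2$, the logarithm in Eq. (23) can be removed. Here $M\le\mathrm{const}\times T^\nu$ for all $T$, and exact codes have $g=0$. Setting $T=1/\kappa$ in Eq. (16) for the other planes gives $g^q\le\beta\kappa$, with $q=2/(2-\nu)$ and a constant $\beta$.

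Choose $m=2-\epsilon=2/\nu$, so that $1/m+1/q=1$. Put $w=gv^{m-1}$, so that $w^q=g^qv^m$. Take $r=g^q/\beta-r_0$, with $r_0>0$ so small that $r_0I[v^m]=O(T)$, which Eq. (17) permits. Eq. (18) becomes

$$I[w^q]\le\frac{m\beta}{\epsilon}I[w]+O(T),$$

and Young's inequality gives $I[w^q]=O(T)$. By Hölder's inequality,

$$Y=2I[wv^\epsilon]\le2I[w^q]^{1/q}I[v^{\epsilon m}]^{1/m}\le O(T)\,Y^{\epsilon/2}.$$

Thus $Y=O(T^\nu)$. Together with Eqs. (23) and (24), this proves

$$F^*(T)=\Theta(T^\nu)\quad\text{for }1<\nu\le2.\tag{25}$$

For $\nu=1$, Eq. (23) places $F^*$ between constant multiples of $T$ and $T\ln T$.

## VI. Examples

### A. Driven two-level system with no dephasing

For $\kappa=0$, Eq. (13) reads $F\le T\tau$. The value found on resonance in Ref. [3] therefore cannot be improved by other bases or by operations between the projections.

For dispersive probing that destroys coherence at the rate $\kappa$, the optimal information rate is $2/\kappa$. This proves the correspondence suggested in Ref. [3]: continuous probing has the same optimal rate as projections at the interval $\tau=2/\kappa$. Feedback cannot lift the Zeno suppression at strong probing.

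### B. Driven two-level system with dephasing

For $\Omega\gg\gamma$, the protocol of Ref. [3] has an information rate with envelope $\tau e^{-2\gamma\tau}$, whose maximum is $1/(2e\gamma)$. The optimal long-time rate is $1/\gamma$, larger by the factor $2e\approx5.4$.

The optimal regime is also different. With the drive compensated, $f(\tau)/\tau$ increases monotonically, so no finite interval is preferred. The residual Rabi oscillation is overdamped, and the information is carried by rare Zeno jumps at the rate $x^2/(4\gamma)$.

In discrete time, consider a phase flip with probability $0<p\le1/2$ followed by $e^{-i\theta\sigma_x}$. Here $b=2$, $g=2(1-2p)$ and $C=1-2p$, so Eq. (11) gives $F\le4n(1-p)/p$. Zhou [8] reached this slope by a unitary protocol with a small residual rotation, which is the discrete counterpart of Eq. (14). Eq. (11) shows that her protocol is asymptotically optimal among all ancilla-free strategies.

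### C. Driven five-level system with dephasing

Consider levels $|0\rangle,\dots,|4\rangle$ with

$$G=\tfrac12\big(|0\rangle\langle1|+|1\rangle\langle0|\big),\qquad c=\sqrt\gamma\,\mathrm{diag}(0,1,-1,1,-1).$$

For any plane, put $h=\|\Pi|0\rangle\|$. Then $g\le2h$. The singular values of $c$ on $\Pi$ are $\sqrt\gamma$ and $\sqrt{\gamma(1-h^2)}$, so $\kappa\ge\gamma h^4/8$. It follows that $M\le4\sqrt{2/\gamma}\;T^{3/2}$.

Now take the plane spanned by

$$\sin\xi\,|0\rangle+\cos\xi\,\frac{|1\rangle+|2\rangle}{\sqrt2}\qquad\text{and}\qquad\frac{|3\rangle+|4\rangle}{\sqrt2}.$$

Here $\Pi c\Pi=0$, so the supremum in Eq. (15) is reached at $z=0$. For $0<\xi<\pi/2$ we find $\kappa=\gamma(1-\cos\xi)^2/2$ and $g=\sin\xi\cos\xi/\sqrt2$. Choosing $\xi^4=8/(\gamma T)$ gives $M\ge[1-o(1)]\,T^{3/2}/\sqrt{2\gamma}$. By Eq. (25),

$$F^*(T)=\Theta(T^{3/2}).\tag{26}$$

The dichotomy between $T$ and $T^2$ [6,7] thus fails for finite quantum memory. In this example the exact codes are blind to the signal, while nearby planes gain signal at first order and noise only at fourth order.

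## VII. Bayesian inference

The optimum in Eq. (14) lies near $\Omega_c=\Omega$, which is unknown. We now show that it can nevertheless be reached asymptotically. We take $\delta=0$ and $\kappa=2\gamma>0$.

Let the prior density on $[0,\Omega_{\max}]$ be absolutely continuous, vanish at the endpoints and have finite Fisher information $J$. Eq. (12) holds at every $\Omega$. The van Trees inequality [28] therefore bounds the mean squared error of any strategy and estimator from below by $1/[f(T)+J]$.

To match this, we combine the two-stage scheme of Ref. [3] with a deliberate offset from the null point, as in displaced-null measurements [29]. Fix $\tau$ and $0<\eta<1$, and let $N=\lfloor T/\tau\rfloor$. By Eq. (14), there is an $x_0>0$ such that on $[x_0,3x_0]$ we have $0<p<1$, $\partial_xp>0$, and an information per measurement of at least $(1-\eta)f(\tau)$.

First make $\lceil\sqrt N\rceil$ population measurements without compensation, at a short interval $\tau_s$. The flip probability has derivative $\tau_s^2/4+O(\tau_s^3)$ with respect to $\Omega^2$, so it is strictly increasing on $[0,\Omega_{\max}]$. Successive flips are independent and identically distributed, by the symmetry between the two levels. Hoeffding's inequality then gives an estimate $\tilde\Omega$ within $x_0/2$ of $\Omega$, except with a probability that is exponentially small in $\sqrt N$, uniformly in $\Omega$.

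Next set $\Omega_c=\tilde\Omega-2x_0$, so that $x\in[3x_0/2,5x_0/2]$ when the first stage succeeds. Use the remaining time for $N-O(\sqrt N)$ measurements at the interval $\tau$. Estimate $x$ by inverting $p$ on $[x_0,3x_0]$ at the observed flip fraction, clipped to the corresponding range.

The inverse is smooth and the estimate is bounded. A Taylor expansion therefore gives a mean squared error of at most $[1+o(1)]/[N(1-\eta)f(\tau)]$, uniformly in $\Omega$. Failures of the first stage contribute $o(1/N)$. The posterior mean performs at least as well on average over the prior. Letting $T\to\infty$, and then $\eta\to0$ and $\tau\to\infty$, we obtain

$$\lim_{T\to\infty}\ T\inf_{\text{strategies, estimators}}\mathbb E\big[(\hat\Omega-\Omega)^2\big]=\gamma.\tag{27}$$

## VIII. Conclusion and outlook

We have shown that the QZE limits every strategy of measurements and feedback. Measurements reduce the mean speed of the conditional state, and that speed bounds the rate at which information is acquired. For the dephased Rabi problem this gives the exact optimum (1), which is approached with population measurements and a compensating drive. For every non-unitary qubit channel it gives the linear bound (11). For general systems it gives the two-sided bound (23), the Heisenberg coefficient (24) and the growth law (25).

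Some questions remain open. The constants in Eq. (23) have not been optimized, and we have not determined whether the logarithm is needed when $\nu=1$ and exact codes exist. Eq. (11) is not tight for every channel; for dephasing along the signal axis, Refs. [5,12] give smaller asymptotic slopes. Finally, we have allowed instantaneous and perfect operations. The upper bounds also hold for imperfect instruments, but rare jumps are sensitive to readout errors, and the optimum under such errors remains to be found.
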